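\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\PP{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\rk{\operatorname{rk}}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N_0}
\newcommand\cX{\mathcal X}
\newcommand\cH{\mathcal H}
\newcommand\cC{\mathcal C}
\newcommand\bi{\mathbf i}
\newcommand\bj{\mathbf j}
\newcommand\be{\mathbf e}
\newcommand\eps{\varepsilon}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}

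\title{Cyclic, alternating and semilinear $U$-statistics of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Janson found the asymptotic distributions of cyclic and alternating
$U$-statistics of order 2. We extend his theorems to all orders, and to all
weights defined by linear inequalities and congruences in the indices and the
sample size $n$. For every square integrable kernel, however degenerate, we
show that along residue classes the statistic is either constant or has
variance asymptotic to a multiple of a power of $n$ and an explicit
nondegenerate limit law. The convergence holds jointly and with moments.

As an application, every knot invariant of order $m$ of a random petal knot,
divided by $n^m$, has a nondegenerate limit distribution. This proves a
conjecture of Even-Zohar, Hass, Linial and Nowik. We also decide Janson's
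conjecture on asymptotic independence, which holds for some pairs of
statistics and fails for others.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,X_2,\dots$ be i.i.d.\ random variables in a measurable space $\cX$,
and let $f\in L^2(\cX^m)$ be real. The $U$-statistic of order $m$ with kernel
$f$, going back to Hoeffding \cite{Hoeffding}, is
\begin{equation}
 U_n(f):=\sum_{1\le i_1<\dots<i_m\le n}f(X_{i_1},\dots,X_{i_m}).
\end{equation}
For $m=2$, Janson \cite{J} introduced a cyclic and three alternating versions
of this sum, motivated by Even-Zohar's work \cite{EZ} on the writhe of random
knots. His main results \cite[Theorems 4.1, 5.1 and 6.1]{J} give a limit law for
every kernel. There are up to three cases, with variances of order $n^3$, $n^2$
and $n$, and the last can depend on the parity of $n$.

We prove that a classification of this kind exists in every order, for the much
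larger class of \emph{semilinear} $U$-statistics defined below. Our main result
is Theorem~\ref{Tmain}. It assumes neither symmetry nor nondegeneracy, and its
proof determines the normalization and the limit. For cyclic and alternating
$U$-statistics of order $m$ we make the answer explicit in
Theorems~\ref{Tcyc} and~\ref{Talt}.

In Section~\ref{Sknots} we apply the higher orders to the model of random knots
that motivated the case $m=2$. Even-Zohar, Hass, Linial and Nowik \cite{EHLN}
conjectured that in this model every invariant of order $m$, divided by $n^m$,
converges in distribution; see also \cite{EZsurvey}. Limit laws were known for
the linking number \cite{EHLN} and the writhe \cite{EZ}. For the knot invariants
of orders 2 and 3, \cite{EHLN} has results on moments. To our knowledge
convergence was open even for the Casson invariant. Theorem~\ref{Tknot} proves
the conjecture and shows that $n^m$ is always the right scale.
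Section~\ref{Sfurther} deals with questions raised in \cite[Section 9]{J}.

Multiple Wiener integrals as limits of $U$-statistics, also weighted and
asymmetric ones, are classical; see \cite{DM,ONR,Major}, \cite[Chapter 11]{GHS}
and the recent \cite{Gen}. Corollary~\ref{Cdense} below is of this known kind.
Such a result gives no information when the limit vanishes. The terms that then
take over may be supported on thin sets of indices, and they create new Gaussian
noises. Normal limits for sparse multilinear forms are treated in
\cite{deJong,BJ}, and our proof of Proposition~\ref{Pcore} uses a connectivity
argument in the spirit of Blei and Janson \cite{BJ}. Constrained $U$-statistics,
which are semilinear, are shown in \cite{Jcon} to be asymptotically normal in the
nondegenerate case. The possible subsequential limits of polynomials in i.i.d.\
variables are studied in \cite{BDMM,HMP}. The point here is that for semilinear
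weights the limit always exists, along residue classes, and can be computed.

\subsection{Cyclic and alternating $U$-statistics}
Taking indices modulo $n$, define the \emph{cyclic $U$-statistic}
\begin{equation}\label{Uc}
 U^\circ_n(f):=\sum_{i\in\Z_n}\ \sum_{0<j_2<\dots<j_m<n/2}
 f(X_i,X_{i+j_2},\dots,X_{i+j_m}).
\end{equation}
For $A\subseteq\{1,\dots,m\}$, define the \emph{alternating $U$-statistic}
\begin{equation}\label{UA}
 U^A_n(f):=\sum_{1\le i_1<\dots<i_m\le n}(-1)^{\sum_{l\in A}i_l}
 f(X_{i_1},\dots,X_{i_m}).
\end{equation}
For $m=2$, \eqref{Uc} is the cyclic statistic of \cite{J}, and in the notation
used there $U_n^{+-}=U_n^{\{2\}}$, $U_n^{-+}=-U_n^{\{1\}}$ and
$U_n^{--}=U_n^{\{1,2\}}$.

\subsection{Semilinear $U$-statistics}
A subset of $\Z^d$ is \emph{semilinear} if it is a Boolean combination of sets
$\{a\cdot x\le b\}$ and $\{a\cdot x\equiv b\pmod q\}$ with integer $a,b,q$. A
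function from $\Z^d$ to a finite-dimensional vector space is \emph{piecewise
polynomial} if it agrees with a polynomial on each part of a finite partition
into semilinear sets. A \emph{semilinear $U$-statistic} is a finite sum of
expressions
\begin{equation}\label{V}
 \sum_{\substack{1\le i_1,\dots,i_m\le n\\ \text{distinct}}}
 w(n,i_1,\dots,i_m)\,f(X_{i_1},\dots,X_{i_m}),
\end{equation}
with $f\in L^2(\cX^m)$ and $w$ piecewise polynomial on $\Z^{1+m}$. Its order is
the largest $m$ that occurs.

The class contains \eqref{Uc} and \eqref{UA}, and cyclic sums with alternating
signs. It also contains sums with prescribed gaps between some indices, and sums
over the solutions of a linear system, such as arithmetic progressions.

\section{Preliminaries}

\subsection{Some notation}
We write $[n]:=\{1,\dots,n\}$, and $X_\bj:=(X_{j_1},\dots,X_{j_k})$ for a tuple
$\bj$. Let $\cH:=\{g\in L^2(\cX):\E g(X_1)=0\}$. The elements of
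$\cH^{\otimes k}$ are the \emph{canonical} kernels, those that integrate to zero
in each variable. Unsubscripted norms are $L^2$ norms, and limits are as
$n\to\infty$.

\subsection{Hoeffding's decomposition}
Every $f\in L^2(\cX^m)$ is a sum $\sum_{S\subseteq[m]}f_S$, where
$f_\emptyset$ is the mean and $f_S\in\cH^{\otimes|S|}$ is a function of
$(x_s)_{s\in S}$, listed by increasing $s$. Each $f_S$ is a signed sum of
conditional expectations of $f$, so $f\in L^p$ implies $f_S\in L^p$. Canonical
kernels evaluated at different sets of indices are orthogonal.

\begin{lemma}\label{Lp}
Let $p\ge2$, and let $\bj$ run over increasing $k$-tuples. For canonical
$h_\bj\in L^p$,
\[
 \Bigl\|\sum_\bj h_\bj(X_\bj)\Bigr\|_p^2\le C_p^k\sum_\bj\|h_\bj\|_p^2 .
\]
If $g\in L^p$ is canonical and $\sum_\bj c_n(\bj)^2=O(1)$, then the variables
$|\sum_\bj c_n(\bj)g(X_\bj)|^p$ are uniformly integrable.
\end{lemma}

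\begin{proof}
The inequalities of Burkholder and Minkowski give
$\|\sum d_i\|_p^2\le C_p\sum\|d_i\|_p^2$ for martingale differences. Apply this
with the terms grouped by $j_k$, then within each group by $j_{k-1}$, and so on.
For the second claim, approximate $g$ in $L^p$ by the canonical part of a
truncation. The error is small in $L^p$ uniformly in $n$, and the new sums are
bounded in $L^{p+1}$.
\end{proof}

\subsection{Semilinear sets}

\begin{lemma}\label{Lsemi}
\begin{enumerate}
\item If $w(n,x,y)$ is piecewise polynomial, then so is
$\sum_{y=1}^n w(n,x,y)$.
\item A semilinear subset of $\N^d$ is a finite disjoint union of sets
$b+\N p_1+\dots+\N p_r$, where $r\ge0$ and $p_1,\dots,p_r\in\N^d$ are linearly
independent.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) (Cf.\ \cite{Woods}.) It suffices to treat a polynomial restricted to a set
given by a conjunction of inequalities and congruences. Partition the values of
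$(n,x)$ according to their residues, the strongest upper and lower bounds on
$y$, and whether any $y$ is allowed. On each part where some $y$ is allowed, $y$
runs through an arithmetic progression with fixed step whose ends are affine in
$(n,x)$. The sum is then a polynomial.

(ii) This is the theorem of Ginsburg and Spanier \cite{GS}, in the disjoint form
proved in \cite{ES,Ito}.
\end{proof}

\subsection{Wiener chaos}\label{SSchaos}
Let $B$ be an isonormal Gaussian process on a real Hilbert space $\mathfrak H$.
The multiple integral $I_s:\mathfrak H^{\otimes s}\to L^2$ is a bounded linear
map with $I_s(u_1\otimes\dots\otimes u_s)=B(u_1)\cdots B(u_s)$ for orthogonal
$u_1,\dots,u_s$. Its range is the $s$th Wiener chaos. If $W$ is a finite sum of
multiple integrals whose highest nonzero term has order $s\ge1$, then $W$ has a
density \cite{Shigekawa}, and
\begin{equation}\label{tail}
 -\log\PP(|W|>x)\asymp x^{2/s},\qquad x\to\infty,
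\end{equation}
see \cite[Theorems 6.7 and 6.12]{GHS}. In particular, $W$ is normal only if
$s=1$.

\section{Semilinear $U$-statistics}

\begin{theorem}\label{Tmain}
Let $V_n$ be a semilinear $U$-statistic of order $m$. There is an integer
$M\ge1$ such that, as $n\to\infty$ in any residue class modulo $M$, either $V_n$
is a.s.\ constant for all large $n$, or the following holds.
\begin{enumerate}
\item There are an integer $\kappa\ge0$ and $\sigma>0$ with
$\Var V_n\sim\sigma^2n^\kappa$.
\item We have
\begin{equation}\label{main}
 n^{-\kappa/2}(V_n-\E V_n)\dto W=\sum_{s=0}^m I_s\bigl(F_s(X')\bigr),
 \qquad \Var W=\sigma^2 .
\end{equation}
Here $X'$ is a finite, possibly empty, family of independent copies of $X_1$,
independent of the Gaussian process. The kernels $F_s$ are given in the proof.
\item Any finite number of semilinear $U$-statistics converge jointly in
\eqref{main}, with a common $M$.
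\item If the kernels in \eqref{V} belong to $L^p$, where $p\ge2$, then all
moments and absolute moments of order at most $p$ converge in \eqref{main}.
\end{enumerate}
\end{theorem}

Residue classes cannot be avoided, by \cite[Theorem 5.1(v)]{J}. Part (iv)
includes the moment convergence in degenerate cases conjectured in
\cite[Section 9.4]{J}. A criterion for normality is given in
Corollary~\ref{Cnormal}.

\subsection{Connected index sets}
Let $L\subseteq\R^k$ be a linear subspace. For $P\subseteq[k]$, let $\rk P$ be
the dimension of the projection of $L$ to the coordinates in $P$. We have
$\rk P+\rk P^c\ge\dim L$, with equality exactly when $L$ \emph{splits} as
$(L\cap\R^P)\oplus(L\cap\R^{P^c})$. Call $L$ \emph{connected} if $L\ne0$ and $L$
does not split for any nonempty proper subset $P$. Then no coordinate vanishes
identically on $L$, and
\begin{equation}\label{rank}
 P\cup F=[k]\implies\rk P+\rk F\ge\dim L,
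 \text{ strictly if }P,F\ne\emptyset .
\end{equation}
Indeed, for strictness use $\rk F\ge1$ if $P=[k]$, and $F\supseteq P^c$
otherwise. Splitting an arbitrary $L$ repeatedly, we partition $[k]$ into
\emph{pinned} coordinates, which vanish on $L$, and \emph{blocks} $D$, with
$L=\bigoplus_D L_D$ and each $L_D\subseteq\R^D$ connected.

In this subsection $n$ tends to infinity along a fixed sequence. A \emph{type}
$\tau$ is a sequence of sets $J_\tau(n)$ of increasing tuples in $[n]^{k_\tau}$
such that:
\begin{itemize}
\item $J_\tau(n)$ lies in a translate of a fixed connected subspace $L_\tau$, of
dimension $d_\tau$;
\item $n^{-d_\tau}\sum_{\bj\in J_\tau(n)}\delta_{\bj/n}$ converges weakly to a
multiple $\mu_\tau$ of Lebesgue measure on a polytope in a translate of
$L_\tau$.
\end{itemize}
The coordinates have no atoms under $\mu_\tau$. A \emph{pin} is a sequence
$\pi(n)\in[n]$ such that $\pi(n)/n$ converges.

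Fix finitely many pins, pairwise different for large $n$, and finitely many
types satisfying
\begin{equation}\label{orth}
 |J_\tau(n)\cap J_{\tau'}(n)|=o\bigl(n^{(d_\tau+d_{\tau'})/2}\bigr),
 \qquad\tau\ne\tau'.
\end{equation}
Let $B$ be isonormal on $\bigoplus_\tau L^2(\mu_\tau)\otimes\cH^{\otimes k_\tau}$.
Let $X'_\pi$, one for each pin, be copies of $X_1$, independent of each other
and of $B$.

\begin{proposition}\label{Pcore}
Take $s\ge0$ of these types, $\tau_1,\dots,\tau_s$, with repetitions allowed,
and distinct pins $\pi_1,\dots,\pi_u$. Put $d=\sum_a d_{\tau_a}$ and
$\mu=\bigotimes_a\mu_{\tau_a}$. Let $g$ be canonical, and let
\[
 Z_n:=n^{-d/2}\sum_{\bj\in J_{\tau_1}(n)\times\dots\times J_{\tau_s}(n)}
 c_n(\bj)\,g(X_\bj,X_{\pi_1(n)},\dots,X_{\pi_u(n)}).
\]
Suppose that the $c_n(\bj)$ are uniformly bounded and vanish unless all indices
in the term are distinct. Suppose also that, for $\mu$-a.e.\ $t$,
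$c_n(\bj)\to\varphi(t)$ whenever $\bj/n\to t$. Then
\[
 Z_n\dto I_s\bigl(\varphi\otimes g(\,\cdot\,,X'_{\pi_1},\dots,X'_{\pi_u})\bigr),
\]
jointly for any finite number of such sums.
\end{proposition}

\begin{proof}
If $g$ has $k$ arguments, then by orthogonality
\begin{equation}\label{L2}
 \|Z_n\|^2\le k!\,\|g\|^2\,n^{-d}\sum_\bj c_n(\bj)^2 .
\end{equation}
Call a product of boxes $R_1\times\dots\times R_s$ \emph{separated} if the
coordinate intervals of $R_a$ have positive distance from those of $R_b$ for
$a\ne b$, and from the limits $\lim\pi(n)/n$ of all pins. Since the coordinates
have no atoms, the linear combinations $\varphi'$ of indicators of separated
products are dense in $L^2(\mu)$. For such $\varphi'$, weak convergence gives
\[
 n^{-d}\sum_\bj\bigl(c_n(\bj)-\varphi'(\bj/n)\bigr)^2
 \to\int(\varphi-\varphi')^2\,d\mu .
\]
By \eqref{L2} and \cite[Theorem 4.2]{Bill}, we may therefore assume that
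$c_n(\bj)=\varphi(\bj/n)$, with $\varphi$ the indicator of a separated product,
and that $g$ is a product of bounded elements of $\cH$. Then $Z_n$ is a product
of functions of the variables $X_{\pi(n)}$ and of sums
\[
 \Gamma_a=n^{-d_{\tau_a}/2}\sum_{\bj\in J_{\tau_a}(n),\ \bj/n\in R_a}g_a(X_\bj).
\]
For large $n$ these sums are independent of all $X_{\pi(n)}$. It remains to show
that any finite family of them converges jointly to the variables
$B(1_{R_a}\otimes g_a)$.

The means are zero. Two terms are orthogonal unless their increasing tuples are
equal, so the covariances converge to the right values by \eqref{orth}.

Consider a joint cumulant of $\Gamma_1,\dots,\Gamma_r$ with $r\ge3$, and write
$d_a=d_{\tau_a}$. It equals $n^{-\sum d_a/2}$ times a sum, over
$(\bj^1,\dots,\bj^r)$, of bounded joint cumulants. A term vanishes unless every
index that occurs does so in at least two tuples, and the intersection graph of
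the tuples is connected. Fix one of the finitely many such patterns of
coincidences. Some tuple meets two others, and we order the tuples so that it
lies between these two.

Let $P_a$ and $F_a$ be the sets of coordinates of $\bj^a$ whose values occur in
an earlier and in a later tuple, respectively. Together they contain all
coordinates, and for some $a$ both are nonempty. Given the earlier tuples,
$\bj^a$ lies in an affine space of dimension $d_a-\rk P_a$, so it can be chosen
in at most $n^{d_a-\rk P_a}$ ways. The same holds in the reverse order, with
$F_a$. By \eqref{rank}, the number $N$ of terms with this pattern satisfies
\[
 N^2\le n^{\sum_a(2d_a-\rk P_a-\rk F_a)}\le n^{\sum_a d_a-1}.
\]
The cumulant is thus $O(n^{-1/2})$, which completes the proof.
\end{proof}

Let $B^+$ and $B^-$ be independent isonormal processes on $L^2[0,1]\otimes\cH$.
For $\eps\in\{+,-\}^k$, let $I^\eps$ be the multiple integral of order $k$ that
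uses $B^{\eps_l}$ in the $l$th variable, and put
$\eps^\bj:=\prod_l(\eps_l1)^{j_l}$. We write $I^+$ or $I^-$ when all signs are
equal.

\begin{corollary}\label{Cdense}
Let $g\in\cH^{\otimes k}$. Let $c_n(\bj)$ be uniformly bounded and, for a.e.\
$t\in[0,1]^k$, let $c_n(\bj)\to\varphi(t)$ whenever $\bj/n\to t$. Then, jointly
for any finite number of such sums over tuples with distinct entries,
\[
 n^{-k/2}\sum_\bj\eps^\bj c_n(\bj)g(X_\bj)\dto I^\eps(\varphi\otimes g).
\]
\end{corollary}

\begin{proof}
Use two types, the even and the odd integers in $[n]$. The sum and the
difference of the two parts of $B$ are $B^+$ and $B^-$.
\end{proof}

\subsection{Proof of Theorem \ref{Tmain}}
\emph{Cells.}
Insert Hoeffding's decomposition in \eqref{V}, and in each term sum over the
indices on which the component does not depend. By Lemma~\ref{Lsemi}(i),
\begin{equation}\label{hk}
 V_n-\E V_n=\sum_{k=1}^m\ \sum_{1\le j_1<\dots<j_k\le n}h_k(n,\bj)(X_\bj),
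\end{equation}
where $h_k$ is piecewise polynomial with values in a fixed finite-dimensional
subspace $E_k$ of $\cH^{\otimes k}$. All terms in \eqref{hk} are orthogonal.

By Lemma~\ref{Lsemi}(ii), the set of pairs $(n,\bj)$ in the $k$th sum is a
finite disjoint union of \emph{cells}
\[
 \cC=\Bigl\{(b_0,b)+\sum_{l=0}^d\lambda_l(n_l,q_l):\lambda\in\N^{d+1}\Bigr\},
\]
on each of which $h_k$ is a polynomial $P(\lambda)$. The vectors $(n_l,q_l)$ are
linearly independent. We discard the one-point cells and those with $P=0$. Every
$n_l$ is positive, since the slices $\cC_n:=\{\bj:(n,\bj)\in\cC\}$ are finite.

Let $\Delta$ be the $d$-dimensional simplex with vertices $q_l/n_l$, and let $L$
be the linear space parallel to it. The set
\[
 \Lambda:=\Bigl\{\sum\lambda_lq_l:\lambda\in\Z^{d+1},\ \sum\lambda_ln_l=0\Bigr\}
\]
is a lattice of full rank in $L$. The slice $\cC_n$ is empty unless
$\gcd(n_0,\dots,n_d)$ divides $n-b_0$. In that case we call the cell
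\emph{active}, and for large $n$ the slice is the intersection of the simplex
$b+(n-b_0)\Delta$ with a coset $\Lambda_n$ of $\Lambda$. This coset lies in
$L+n\alpha+\beta$, where $\alpha=q_0/n_0$ and $\beta=b-b_0\alpha$.

(i): Let $\delta=\deg P$. For $t=\sum\lambda_lq_l\in\Delta$ with
$\sum\lambda_ln_l=1$, let $\bar P(t)$ be the leading homogeneous part of $P$
evaluated at $\lambda$. By homogeneity, $\bar P$ is not identically zero on
$\Delta$. If $\bj\in\cC_n$ and $\bj/n\to t$, then
$n^{-\delta}h_k(n,\bj)\to\bar P(t)$. For an active cell, Riemann sums therefore
give
\begin{equation}\label{cellvar}
 \sum_{\bj\in\cC_n}\|h_k(n,\bj)\|^2\sim
 \frac{n^{2\delta+d}}{\operatorname{covol}\Lambda}\int_\Delta\|\bar P(t)\|^2\,dt,
\end{equation}
with a positive constant. (For $d=0$ the integral is the value at the single
point.)

Choose $Q$ such that $Q(\Z^k\cap L)\subseteq\Lambda$ for all cells, and let $M$
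be a multiple of $Qn_0$ for all cells. Fix the residue of $n$ modulo $M$; this
fixes the active cells. If there are none, $V_n$ is eventually constant.
Otherwise (i) holds with $\kappa$ the maximum of $2\delta+d$ over the active
cells. We call the cells attaining the maximum \emph{dominant}. The others are
negligible in $L^2$.

(ii) and (iii): Consider a dominant cell, and split its $L$ into blocks $D$ and
pinned coordinates. A pinned coordinate $j_l$ equals $n\alpha_l+\beta_l$, which
is a pin.

Divide $\Lambda_n$ according to the residue $\rho$ of $\bj$ modulo $Q$. The set
of residues that occur does not depend on $n$ in our class, because translation
by $Q(n_0,q_0)$ maps $\Lambda_n$ onto $\Lambda_{n+Qn_0}$. By the choice of $Q$,
the part with residue $\rho$ consists of all integer points congruent to $\rho$
in $L+n\alpha+\beta$. It is therefore the product of the pins and of the sets
\[
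 \{\bj\in\Z^D\cap(L_D+n\alpha_D+\beta_D):\bj\equiv\rho_D\pmod Q\}.
\]
Keep in each of these sets only the increasing tuples with entries in $[n]$.
What remains is a type. Indeed, the set is a coset of a fixed lattice of full
rank in $L_D$. Each of the inequalities imposed either cuts the affine space
along a hyperplane or is constant on it, and in the latter case it holds, since
$\cC_n\ne\emptyset$.

We identify two types if they have the same space $L_D$, the same $\alpha_D$ and
$\beta_D$ modulo $L_D$, and the same $\rho_D$. Two different types with the same
space are disjoint for large $n$. If the spaces $L_\tau$ and $L_{\tau'}$ differ,
the intersection of the types lies in a translate of $L_\tau\cap L_{\tau'}$,
whose dimension is less than $(d_\tau+d_{\tau'})/2$. Hence \eqref{orth} holds.

Expand $P=\sum_e P_eg_e$ in a basis $(g_e)$ of $E_k$. For each $\rho$ and $e$,
apply Proposition~\ref{Pcore} with $g=g_e$, its arguments grouped by blocks, and
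\[
 c_n(\bj)=n^{-\delta}P_e(\lambda)\,1\{\bj\in\cC_n\},\qquad
 \varphi=\bar P_e1_\Delta .
\]
The required convergence holds off the relative boundary of $\Delta$. Thus the
contribution of the cell to \eqref{hk}, divided by $n^{\kappa/2}$, converges to
\begin{equation}\label{celllimit}
 \sum_\rho I_s\bigl(\bar P1_\Delta\bigr).
\end{equation}
Here $s$ is the number of blocks, the integral uses the types determined by
$\rho$, and the pinned arguments are evaluated at $X'$. The convergence is joint
over all dominant cells, so \eqref{main} holds with $W$ the sum of the terms
\eqref{celllimit}. For several statistics we take $Q$ and $M$ common to all
their cells, and obtain (iii).

(iv): We have $E_k\subset L^p$. By (i), the coordinates of $h_k(n,\bj)$ in the
basis $(g_e)$ have sum of squares $O(n^\kappa)$ over $\bj$. Lemma~\ref{Lp} gives
uniform integrability of the $p$th powers. The case $p=2$ shows that
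$\Var W=\sigma^2$. \qed

\begin{corollary}\label{Cnormal}
Suppose that no dominant cell has a pinned coordinate. Then $W$ has a density,
and its component in the $s$th Wiener chaos is nonzero if and only if some
dominant cell has exactly $s$ blocks. In particular, $W$ is normal if and only
if $L$ is connected for every dominant cell.
\end{corollary}

\begin{proof}
By \eqref{celllimit}, this component is the limit of the contribution from the
dominant cells with $s$ blocks. Its variance is the sum of their constants in
\eqref{cellvar}. Now use Section~\ref{SSchaos}.
\end{proof}

\begin{example}
Let $g\in\cH^{\otimes2}$ have norm 1, and let $\zeta$ be standard normal. The sum
$\sum_{i\le n/2}g(X_i,X_{i+n/2})$, for even $n$, has one block and a normal
limit. The sum $\sum_{i+1<j<n}g(X_i,X_{i+1})g(X_j,X_{j+1})$ has a canonical
kernel of order 4 but only two blocks; divided by $n$ it converges to
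$\frac12(\zeta^2-1)$. The sum $\sum_{j=2}^n g(X_1,X_j)$ has a pin; divided by
$n^{1/2}$ it converges to $\|g(X',\cdot)\|\,\zeta$.
\end{example}

\section{Cyclic $U$-statistics}

The \emph{shape} of a nonempty set $S=\{s_1<\dots<s_k\}\subseteq[m]$ is the
vector $\be\in\N^k$ with $e_l=s_{l+1}-s_l-1$ for $l<k$ and
$e_1+\dots+e_k=m-k$. Two sets have the same shape exactly when they are
translates. Let $f^\circ_\be$ be the sum of the $f_S$ over all $S$ of shape
$\be$.

For $t\in[0,1]^k$, let $u_l\in[0,1)$ be $t_{l+1}-t_l$ modulo 1 for $l<k$, and let
$u_k:=\frac12-\sum_{l<k}u_l$. Define
\[
 \varphi_\be(t):=1\{u_k>0\}\prod_{l=1}^k\frac{u_l^{e_l}}{e_l!}.
\]

\begin{theorem}\label{Tcyc}
Let $f\in L^2(\cX^m)$. If all $f^\circ_\be$ vanish, then $U_n^\circ(f)$ is a.s.\
constant. Otherwise, let $k\ge1$ be the least length of a shape with
$f^\circ_\be\ne0$, and let $\be,\be'$ run over the shapes of length $k$.
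\begin{enumerate}
\item $\Var U^\circ_n(f)\sim\sigma^2n^{2m-k}$, where
\[
 \sigma^2=\frac{2^{-(2m-k-1)}}{(2m-k-1)!}\sum_{\be,\be'}
 \langle f^\circ_\be,f^\circ_{\be'}\rangle\prod_{l=1}^k\binom{e_l+e'_l}{e_l}>0 .
\]
\item We have
\[
 n^{-(m-k/2)}\bigl(U^\circ_n(f)-\E U^\circ_n(f)\bigr)\dto
 \sum_\be I^+(\varphi_\be\otimes f^\circ_\be).
\]
The limit is normal if and only if $k=1$, that is,
$f_{\{1\}}+\dots+f_{\{m\}}\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\ell=\lfloor(n-1)/2\rfloor$, and let $S$ have shape $\be$ and any size $k$.
The term $f_S(X_\bj)$ occurs only if $j_1,\dots,j_k$ follow each other around
$\Z_n$ with gaps $g_1,\dots,g_{k-1}\ge1$ of sum $G\le\ell$. A set of indices has
at most one such ordering. The term then occurs
\begin{equation}\label{count}
 \binom{\ell-G}{e_k}\prod_{l<k}\binom{g_l-1}{e_l}
\end{equation}
times. Indeed, we choose $e_l$ points inside the $l$th gap, and the $e_k$ points
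before $j_1$ or after $j_k$ correspond to $e_k$ positive gaps of sum at most
$\ell-G$.

The number \eqref{count} depends on $S$ only through $\be$, so the $f_S$ enter
only through the $f^\circ_\be$. Divided by $n^{m-k}$, it is bounded and tends to
$\varphi_\be(t)$ as $\bj/n\to t$, for a.e.\ $t$. The terms with $k$ indices thus
have variance $O(n^{2m-k})$, and only the least $k$ with nonzero terms matters.
Corollary~\ref{Cdense} gives the limit in (ii). Riemann sums give (i) with
$\sigma^2=\int\|\sum_\be\varphi_\be(t)f^\circ_\be\|^2\,dt$, which is evaluated by
Dirichlet's integral. It is positive because the $\varphi_\be$ are linearly
independent. The last claim follows from \eqref{tail}.
\end{proof}

\begin{remark}\label{Rtwo}
For $m=2$ we recover \cite[Theorem 4.1]{J}. Let $T$ be the integral operator
with kernel $f_{\{1,2\}}$, and $T_{\mathsf s}$, $T_{\mathsf a}$ its symmetric and
antisymmetric parts. Let $C$ be the operator on $L^2[0,1]$ with kernel
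$\varphi_{(0,0)}$. Then $C=\frac12(\Pi+D)$, where $\Pi$ projects on the constants
and $D$ is an antisymmetric convolution with nonzero eigenvalues
$2\mathrm i/(\pi q)$, $q$ odd. For $k=2$, the limit is the double integral of
$\frac12(\Pi\otimes T_{\mathsf s}+D\otimes T_{\mathsf a})$. Since $\Pi D=0$, the
two parts are independent. They are the $\chi^2$ series and the series of
stochastic areas in \cite{J}.
\end{remark}

\section{Alternating $U$-statistics}

Call $S\subseteq A$ \emph{admissible} if $A\setminus S$ is a disjoint union of
pairs $\{l,l+1\}$. Write $S=\{s_1<\dots<s_k\}$, $s_0=0$ and $s_{k+1}=m+1$. Let
$e_l$ be the number of integers strictly between $s_l$ and $s_{l+1}$, minus half
the number of those that belong to $A$. With $t_0=0$ and $t_{k+1}=1$, put
\[
 \psi_S(t):=1\{t_1<\dots<t_k\}\prod_{l=0}^k\frac{(t_{l+1}-t_l)^{e_l}}{e_l!}.
\]

\begin{theorem}\label{Talt}
Let $f\in L^2(\cX^m)$ and $A\subseteq[m]$.
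\begin{enumerate}
\item We have
\[
 n^{-(m-|A|/2)}U^A_n(f)\dto
 \sum_{S\text{ admissible}}\bigl(-\tfrac12\bigr)^{|A\setminus S|/2}
 I^-(\psi_S\otimes f_S).
\]
This limit is nonconstant if and only if $f_S\ne0$ for some nonempty admissible
$S$.
\item For every $f$, Theorem~\ref{Tmain} holds with $M=2$. More precisely, for
each parity of $n$ the kernels in \eqref{hk} have the form
$h_k(n,\bj)=\sum_{\eps\in\{+,-\}^k}\eps^\bj P_{k,\eps}(n,\bj)$ with polynomials
$P_{k,\eps}$. Unless all of these vanish,
\[
 \kappa=\max_{P_{k,\eps}\ne0}(k+2\deg P_{k,\eps}),\qquad
 W=\sum I^\eps\bigl(\bar P_{k,\eps}(1,t)\,1\{t_1<\dots<t_k\}\bigr).
\]
The sum is over the $(k,\eps)$ attaining the maximum, and $\bar P$ denotes the
leading homogeneous part.
\end{enumerate}
\end{theorem}

We prove (i) in a more general form, needed in Section~\ref{Sknots}, where single
indices are replaced by clusters of consecutive indices.

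\begin{lemma}\label{Lalt}
Let $A\subseteq[m]$ and $c_l\ge\ell_l\ge1$. Put
$Y_l:=(X_{i_l},\dots,X_{i_l+\ell_l-1})$ and
\[
 V_n:=\sum_\bi(-1)^{\sum_{l\in A}i_l}f(Y_1,\dots,Y_m),
\]
summing over $i_1\ge1$, $i_{l+1}\ge i_l+c_l$ and $i_m+\ell_m\le n+1$. If
$f\in L^p$ with $p\ge2$, then $\|V_n\|_p=O(n^{m-|A|/2})$. If also $\ell_l=1$ for
all $l\in A$, then
\begin{equation}\label{altlim}
 n^{-(m-|A|/2)}V_n\dto\sum_{S\text{ admissible}}
 \Bigl(\prod_{\{l,l+1\}}\frac{(-1)^{c_l}}2\Bigr)I^-(\psi_S\otimes f_S),
\end{equation}
jointly for finitely many such sums. The product is over the pairs that make up
$A\setminus S$, and $f_S$ is the component of $f$ belonging to the variables
$X_{i_l}$, $l\in S$. The terms with $|S|=k$ form the limit of the Hoeffding
component of order $k$.
\end{lemma}

\begin{proof}
Put $i_0=0$, $i_{m+1}=n+1$, $c_0=1$ and $c_m=\ell_m$. Fix $i_u=x$ and $i_{u'}=y$
with $u<u'$, and sum the signs over the $r=u'-u-1$ intermediate indices, of which
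$a$ belong to $A$. Expressing the indices through the gaps, we find that the sum
is
\begin{equation}\label{gf}
 (-1)^{ax}\,[z^{y-x}]\prod_{l=u}^{u'-1}\frac{(\delta_lz)^{c_l}}{1-\delta_lz},
 \qquad \delta_l:=(-1)^{|A\cap(l,u')|}.
\end{equation}
The $r+1$ signs $\delta_l$ end with $+1$ and have $a$ sign changes. Each sign
thus occurs at least $\lceil a/2\rceil$ times, and \eqref{gf} is
$O(n^{r-\lceil a/2\rceil})$.

Let $e=r-a/2$. The order $n^e$ requires $a$ to be even and a pole of order
$e+1$. For even $a$ the sign $+1$ occurs at least $a/2+1$ times, so the pole at
$z=-1$ has order at most $e$. The pole at $z=1$ has order $e+1$ exactly when
every $-1$ is isolated, that is, when $A\cap(u,u')$ is a disjoint union of pairs
$\{l,l+1\}$. Consequently, if $(y-x)/n\to v>0$, then $n^{-e}$ times \eqref{gf}
tends to
\begin{equation}\label{gflim}
 \frac{v^e}{e!}\prod_{\{l,l+1\}}\frac{(-1)^{c_l}}2
\end{equation}
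in this case, and to 0 otherwise.

Now decompose $f$ with respect to all its $\sum\ell_l$ variables. Consider one
component, and let $S\subseteq[m]$ be the set of clusters in which it has a
variable. Summing over the other clusters gives a product of factors \eqref{gf},
which is $O(n^{m-|S|-|A\setminus S|/2})$. There are $O(n^{|S|})$ values of
$(i_l)_{l\in S}$, and they give different sets of indices. By Lemma~\ref{Lp} the
contribution has $L^p$ norm $O(n^{m-|A\cup S|/2})$.

This proves the bound and shows that only $S\subseteq A$ matters in
\eqref{altlim}. The clusters in such an $S$ are single indices, and
\eqref{altlim} follows from \eqref{gflim} and Corollary~\ref{Cdense}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Talt}]
(i): Take $c_l=\ell_l=1$ in Lemma~\ref{Lalt}. For admissible sets of a given
size, $(e_l)$ determines $S$. Indeed, the $l$th retained element is preceded by
$l-1$ retained elements and by $e_0+\dots+e_{l-1}$ objects that are pairs or
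elements of $[m]\setminus A$; reading from the left, this decides at each
element of $A$ whether it is retained or starts a pair. The $\psi_S$ are thus
linearly independent, which gives the last claim.

(ii): When all $c_l=1$, the numerator and denominator in \eqref{gf} have the
same degree. Hence the coefficient is $p_1(y-x)+(-1)^{y-x}p_2(y-x)$ for all
$y-x\ge1$, with polynomials $p_1,p_2$. This gives the form of $h_k$. A term with
$P_{k,\eps}\ne0$ has variance of order $n^{k+2\deg P_{k,\eps}}$, and
Corollary~\ref{Cdense} gives the limit. The summands of $W$ are orthogonal and
nonzero. Moments converge by Lemma~\ref{Lp}.
\end{proof}

\section{Random knots}\label{Sknots}

Let $n$ be odd and let the $X_i$ be uniform on $[0,1]$. With
$\theta_i=(i-\frac12)\pi/n$, consider the $n$ strands
\[
 \{(y\cot\theta_i,\,y,\,X_i):|y|\le1\}\subset\R^3,\qquad i\in[n].
\]
Their projections to the $xy$-plane pass through one point. Join strands $i$ and
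$i+1$ by a cap at $y=1$ if $i$ is even, and by a cup at $y=-1$ if $i$ is odd.
Finally join the two free ends, without new crossings in the projection. The
result is the random knot $K_n$ of the Petaluma model \cite{EHLN}: it has a petal
diagram whose heights are in uniformly random order. The knot traverses the
strands in the order $1,\dots,n$, with $y$ increasing on the even strands and
decreasing on the odd ones.

Recall that a knot invariant $v$ has \emph{order at most $m$} if its alternating
sum over the resolutions of any singular knot with $m+1$ double points is zero.
For $m$ double points this sum then depends only on their chord diagram, and it
is nonzero for some diagram if the order is exactly $m$. See \cite{CDM}.

\begin{theorem}\label{Tknot}
Let $v$ be a real-valued knot invariant of order at most $m$, and let
$n\to\infty$ through odd values.
\begin{enumerate}
\item We have $n^{-m}v(K_n)\dto W_v$, with all moments, and jointly for any
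finite number of invariants. The limit is a sum of multiple integrals of orders
at most $2m$ with respect to $B^-$.
\item If $v$ has order exactly $m\ge1$, then the component of $W_v$ of order
$2m$ is nonzero. Hence $\Var v(K_n)\sim\sigma_v^2n^{2m}$ with $\sigma_v>0$, the
limit has a density, and $-\log\PP(|W_v|>x)\asymp x^{1/m}$.
\end{enumerate}
\end{theorem}

We use the combinatorial Kontsevich integral $Z$ of parenthesized tangles,
constructed from a rational associator. We need only the following standard
properties; see \cite{LM,BN} and \cite[Chapters 8 and 10]{CDM}.
\begin{itemize}
\item[(Z1)] An invariant of order at most $m$ equals $\lambda(Z(K))$, where $K$
is regarded as a long knot and $\lambda$ is a linear functional that vanishes on
chord diagrams with more than $m$ chords.
\item[(Z2)] For a braid with parenthesized ends and parallel orientations, $Z$
is a series of words in horizontal chords. Deleting a strand, with the induced
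parenthesizations, amounts to deleting the words that touch it. Reversing a
strand multiplies a word by $(-1)^e$, where $e$ is its number of chord ends on
that strand.
\item[(Z3)] Suppose that a long knot is obtained from such a braid by adding $N$
caps and $N$ cups, each joining two ends that are bracketed together. Then $Z$
of the knot is obtained by closing up each word and multiplying by $\nu^N$,
where $\nu$ is a fixed series with constant term 1.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{Tknot}]
(i): Omitting the last arc gives a long knot. It consists of the braid $\beta$
formed by the strands, with $N=(n-1)/2$ caps and $N$ cups. At each end of
$\beta$, bracket together the pairs to be joined. Then combine these pairs and
the one unpaired end successively, in the order of their indices.

For the moment orient all strands in parallel. Write $Z(\beta)=\sum_IZ^I$, where
$Z^I$ consists of the words that touch exactly the strands in $I\subseteq[n]$.
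By (Z2) and inclusion--exclusion, $Z^I$ is determined by the sub-braid on $I$
with its induced parenthesizations. Divide $I$ into \emph{clusters}, the maximal
runs of consecutive integers. The sub-braid is determined by the relative order
of $(X_i)_{i\in I}$. The parenthesizations are determined by the sequence of
cluster lengths and by the parities of the starting points of the clusters
\emph{of length at least two}: an index that forms a cluster by itself has lost
its partner at both ends, whatever its parity.

Only words of length at most $m$ matter, so $|I|\le2m$, and there are finitely
many parenthesized sub-braids. For each of them, fix an expression of $Z^I$, up
to degree $m$, as a linear combination of words touching all strands in $I$.

Now restore the orientations and close up. A word with $e_i$ chord ends on
strand $i$ gets the sign $\prod_i(-1)^{ie_i}$. In the resulting chord diagram the
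strands appear in the order of their indices. The ends on strand $i$ appear in
the order of the word or in the reverse order, according to the parity of $i$;
this is irrelevant if $e_i=1$. Finally,
$\nu^N=\sum_a\binom Na(\nu-1)^a$, and $(\nu-1)^a$ has no terms of degree less
than $a$.

By (Z1) and (Z3), $v(K_n)$ is therefore a finite sum of terms
\begin{equation}\label{term}
 \binom Na\sum_{i_1,\dots,i_r}(-1)^{\sum_{l\in A_0}i_l}
 F\bigl((i_l\bmod2)_{l\notin A_0};\,Y_1,\dots,Y_r\bigr).
\end{equation}
There is one term for each $a$, each sequence of cluster lengths
$\ell_1,\dots,\ell_r$, and each word of length $d\le m-a$ touching all these
strands. Here $i_l$ is the starting point of the $l$th cluster, $Y_l$ and the
range of summation are as in Lemma~\ref{Lalt} with $c_l=\ell_l+1$, and $F$ is
bounded and does not depend on $n$. The set $A_0$ consists of the clusters that
carry exactly one chord end; each of them is a single strand. Every other
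cluster carries at least two ends, so
\begin{equation}\label{ends}
 r-\tfrac12|A_0|\le d\le m-a .
\end{equation}

Expand $F$ in the characters $(-1)^{i_l}$, $l\notin A_0$. Then \eqref{term}
becomes $\binom Na$ times a finite sum of statistics as in Lemma~\ref{Lalt}, of
order $r$ and with sign sets $A\supseteq A_0$. By that lemma and \eqref{ends},
each resulting term is $O(n^m)$ in every $L^p$, and it is $o(n^m)$ if
$A\ne A_0$. For $A=A_0$ the limit \eqref{altlim} applies, with integrals of order
at most $|A_0|\le2m$. This proves (i).

(ii): Take a chord diagram with $m$ chords on which $v$ has the value
$\omega\ne0$, and regard it as a perfect matching of $[2m]$. Fix
$j_1<\dots<j_{2m}$, and let $h$ be the Hoeffding component of $v(K_n)$ belonging
to these indices. Let $\nabla v$ be the $2m$-fold difference obtained by
replacing, in all possible ways and with alternating signs, some of the
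$X_{j_l}$ by independent copies $\tilde X_{j_l}$. By \eqref{term}, $v(K_n)$ has
no component of order greater than $2m$. Hence $\nabla v=\nabla h$ does not
depend on the other $X_i$, and $\E(\nabla v)^2=4^m\|h\|^2$.

With probability at least $1/(4m)!$, these $4m$ heights are ordered so that, for
each chord $\{k,l\}$ with $k<l$, the four values
\[
 X_{j_k}<X_{j_l}<\tilde X_{j_k}<\tilde X_{j_l}
\]
are consecutive among them. To compute $\nabla v$ on this event, we may assume
that all other heights are lower. For each chord, three of the four choices put
strand $j_k$ just below strand $j_l$, and their signs add up to $+1$. The fourth
puts it just above, with sign $-1$. The two positions differ by one crossing
change. Thus $\nabla v$ is, up to sign, the alternating sum over the resolutions
of a singular knot with the given chord diagram, and $|\nabla v|=|\omega|$.

It follows that $\|h\|^2\ge\omega^2/(4^m(4m)!)$ for every $\bj$. The Hoeffding
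component of order $2m$ therefore has variance at least a positive constant
times $\binom n{2m}$. By Lemma~\ref{Lalt}, the component of $W_v$ of order $2m$
is nonzero. The remaining claims follow from (i) and Section~\ref{SSchaos}.
\end{proof}

\begin{remark}
Theorem~\ref{Tmain} applies to other models too. Let the $X_i$ have a density in
$\R^3$, and consider the closed polygon $X_1X_2\cdots X_n$. An invariant of order
$m$ is given by a Gauss diagram formula with at most $m$ arrows \cite{GPV}. It is
thus a sum, over sets of at most $2m$ edges, of bounded functions of their
endpoints, and this is a semilinear $U$-statistic.
\end{remark}

\section{Further results and open problems}\label{Sfurther}

\subsection{Asymptotic independence}
Let $m=2$ and $f=f_{\{1,2\}}\ne0$, and let $T$ be the integral operator with
kernel $f$. It is conjectured in \cite[Section 9.1]{J} that any two of the five
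statistics, other than the pair $(U_n,U_n^\circ)$, have independent limits. The
correct statement is as follows.

\begin{theorem}\label{Tindep}
Divided by $n$, the statistics $U_n$, $U_n^\circ$, $U_n^{--}$, $U_n^{+-}$ and
$U_n^{-+}$ converge jointly.
\begin{enumerate}
\item The limit of $U_n^{--}$ is independent of the limits of $U_n$ and
$U_n^\circ$.
\item The limits of $U_n^{+-}$ and $U_n^{-+}$ are independent if and only if
$T^2=0$.
\item The limit of $U_n^{+-}$, or of $U_n^{-+}$, is never independent of the
limit of $U_n$, of $U_n^\circ$, or of $U_n^{--}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $J$ be the operator on $L^2[0,1]$ with kernel $1\{s<t\}$, let $C$ be as in
Remark~\ref{Rtwo}, and put $K=J\otimes T$. By Corollary~\ref{Cdense}, the joint
limits are
\[
 I^{++}(K),\quad I^{++}(C\otimes T),\quad I^{--}(K),\quad I^{+-}(K),\quad
 -I^{-+}(K).
\]
This proves (i). Two double integrals are independent if and only if the product
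of their symmetrized kernels, as operators, is zero \cite{UZ}. Up to constant
factors, the last two limits have the operators
$\left(\begin{smallmatrix}0&K\\K^*&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&K^*\\K&0\end{smallmatrix}\right)$. Their product
vanishes exactly when $K^2=J^2\otimes T^2=0$, which proves (ii).

In (iii), independence would mean that $R\otimes T+R^*\otimes T^*$, with $R=J$ or
$R=C$, vanishes on the range of $K$ or of $K^*$. In the first case,
$RJ\otimes T^2+R^*J\otimes T^*T=0$. The operators $R$ and $R^*$ are linearly
independent and $J$ has dense range, so $RJ$ and $R^*J$ are linearly
independent. Hence $T^*T=0$, a contradiction. The second case gives $TT^*=0$ in
the same way.
\end{proof}

\subsection{Strong law of large numbers}
Let $V_n$ be given by \eqref{V} with $w$ bounded and only $f\in L^1$. Then
$n^{-m}(V_n-\E V_n)\to0$ a.s., which answers \cite[Problem 9.2]{J}. For bounded
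$f$, Lemma~\ref{Lp} gives $\E(V_n-\E V_n)^4=O(n^{4m-2})$, and the Borel--Cantelli
lemma applies. In general we truncate $f$. The remainder is dominated by a
constant times an ordinary $U$-statistic whose kernel is small in $L^1$, and this
is controlled by Hoeffding's strong law \cite{HoeffdingLLN}.

\subsection{Open problems}
We have not considered functional limit theorems, or limit laws for kernels
outside $L^2$. Moreover, our limits are given as multiple integrals, and for
knots this leaves the following question.

\begin{problem}
Is there a closed form for the distribution of $W_v$ when $v$ is the Casson
invariant?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BN} D. Bar-Natan, Non-associative tangles. \emph{Geometric Topology
(Athens, GA, 1993)}, Amer. Math. Soc., 1997, 139--183.

\bibitem{BDMM} B. B. Bhattacharya, S. Das, S. Mukherjee and S. Mukherjee,
Fluctuations of quadratic chaos. \emph{Comm. Math. Phys.} \textbf{405} (2024).

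\bibitem{Bill} P. Billingsley, \emph{Convergence of Probability Measures}.
Wiley, 1968.

\bibitem{BJ} R. Blei and S. Janson, Rademacher chaos: tail estimates versus
limit theorems. \emph{Ark. Mat.} \textbf{42} (2004), 13--29.

\bibitem{CDM} S. Chmutov, S. Duzhin and J. Mostovoy, \emph{Introduction to
Vassiliev Knot Invariants}. Cambridge Univ. Press, 2012.

\bibitem{deJong} P. de Jong, A central limit theorem for generalized multilinear
forms. \emph{J. Multivariate Anal.} \textbf{34} (1990), 275--289.

\bibitem{DM} E. B. Dynkin and A. Mandelbaum, Symmetric statistics, Poisson point
processes, and multiple Wiener integrals. \emph{Ann. Statist.} \textbf{11}
(1983), 739--745.

\bibitem{ES} S. Eilenberg and M. P. Sch\"utzenberger, Rational sets in
commutative monoids. \emph{J. Algebra} \textbf{13} (1969), 173--191.

\bibitem{EZ} C. Even-Zohar, The writhe of permutations and random framed knots.
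\emph{Random Structures Algorithms} \textbf{51} (2017), 121--142.

\bibitem{EZsurvey} C. Even-Zohar, Models of random knots. \emph{J. Appl. Comput.
Topol.} \textbf{1} (2017), 263--296.

\bibitem{EHLN} C. Even-Zohar, J. Hass, N. Linial and T. Nowik, Invariants of
random knots and links. \emph{Discrete Comput. Geom.} \textbf{56} (2016),
274--314.

\bibitem{Gen} \emph{Generalized U-statistics with sample-size-dependent kernels:
limit theorems and bootstrap consistency}. Preprint, arXiv:2612.39910.

\bibitem{GS} S. Ginsburg and E. H. Spanier, Semigroups, Presburger formulas, and
languages. \emph{Pacific J. Math.} \textbf{16} (1966), 285--296.

\bibitem{GPV} M. Goussarov, M. Polyak and O. Viro, Finite-type invariants of
classical and virtual knots. \emph{Topology} \textbf{39} (2000), 1045--1068.

\bibitem{HMP} R. Herry, D. Malicet and G. Poly, Limit distributions for
polynomials with independent and identically distributed entries. Preprint.

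\bibitem{Hoeffding} W. Hoeffding, A class of statistics with asymptotically
normal distribution. \emph{Ann. Math. Statist.} \textbf{19} (1948), 293--325.

\bibitem{HoeffdingLLN} W. Hoeffding, The strong law of large numbers for
$U$-statistics. Institute of Statistics Mimeo Series 302, Univ. of North
Carolina, 1961.

\bibitem{Ito} R. Ito, Every semilinear set is a finite union of disjoint linear
sets. \emph{J. Comput. System Sci.} \textbf{3} (1969), 221--231.

\bibitem{GHS} S. Janson, \emph{Gaussian Hilbert Spaces}. Cambridge Univ. Press,
1997.

\bibitem{Jcon} S. Janson, Asymptotic normality for $m$-dependent and constrained
$U$-statistics, with applications to pattern matching in random strings and
permutations. \emph{Adv. Appl. Probab.} \textbf{55} (2023), 841--894.

\bibitem{J} S. Janson, Cyclic and alternating $U$-statistics. Preprint, 2025,
arXiv:2510.12480.

\bibitem{LM} T. Q. T. Le and J. Murakami, The universal Vassiliev--Kontsevich
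invariant for framed oriented links. \emph{Compositio Math.} \textbf{102}
(1996), 41--64.

\bibitem{Major} P. Major, Asymptotic distributions for weighted $U$-statistics.
\emph{Ann. Probab.} \textbf{22} (1994), 1514--1535.

\bibitem{ONR} K. A. O'Neil and R. A. Redner, Asymptotic distributions of
weighted $U$-statistics of degree 2. \emph{Ann. Probab.} \textbf{21} (1993),
1159--1169.

\bibitem{Shigekawa} I. Shigekawa, Derivatives of Wiener functionals and absolute
continuity of induced measures. \emph{J. Math. Kyoto Univ.} \textbf{20} (1980),
263--289.

\bibitem{UZ} A. S. \"Ust\"unel and M. Zakai, On independence and conditioning on
Wiener space. \emph{Ann. Probab.} \textbf{17} (1989), 1441--1453.

\bibitem{Woods} K. Woods, Presburger arithmetic, rational generating functions,
and quasi-polynomials. \emph{J. Symb. Log.} \textbf{80} (2015), 433--449.

\end{thebibliography}

\end{document}
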